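# Sharp Second Laws for an Ideal Generalized Gas: The Gap between Means of Different Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second laws of an ideal generalized gas express the positivity of the gap between two power means. We replace positivity by two-sided bounds in terms of the variance of the initial state. The constants are the best possible for the entropy produced, the potential released and the gap between the final states, for every such gas and every Carnot efficiency. For means of arbitrary orders $r>s$, the best upper constant is found in all cases, and the best lower constant whenever $s\ge-1$ or $r\le1$. We also determine all pairs of orders that obey the lower bound of Cartwright and Field, by proving that Gao's necessary conditions are sufficient. Previously the answer was complete only for $-\frac12\le s\le1$.

## I. Qualitative versus quantitative inequalities

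Cashwell and Everett [1] derived the second law for heat conduction from the fact that the power mean
$$\mathfrak M_r=\Big(\sum_{i=1}^np_iz_i^r\Big)^{1/r}$$
increases with its order [2]. Here $\{p_i\}$ is a probability distribution on $n$ cells, $0<z_c\le z_i\le z_h$, and order zero is understood as a limit. Lavenda [3] extended the argument to deformations of an ideal generalized gas (IGG) by introducing a second adiabatic potential, $L$. He showed that the uniform state maximizes the entropy at fixed $L$ and minimizes $L$ at fixed entropy. Using the metric of Cargo and Shisha [4], he also bounded the gap between two means by $z_h\eta$, where $\eta=1-z_c/z_h$ is the Carnot efficiency.

Sharp bounds in terms of the range alone go back to Shisha and Mond [5], but the range cannot say how much irreversibility *must* occur. For that one needs the variance, $\sigma^2=\sum p_i(z_i-\mathfrak M_1)^2$. Cartwright and Field [6] proved the case $(r,s)=(1,0)$ of
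$$\frac{r-s}{2z_h}\,\sigma^2\le\mathfrak M_r-\mathfrak M_s\le\frac{r-s}{2z_c}\,\sigma^2 .\tag{1}$$

Gao studied (1), and its analogues for powers of the means, at other orders [7]. In [8] he found all pairs for which the upper bound holds. For the lower bound he proved the necessity of
$$r\ge1,\qquad 0\le r+s\le3,\qquad rs\le2,\qquad r-s\le2\kappa(r),\tag{2}$$
where
$$\kappa(r)=\frac{(1+k)^{1+k}}{k^k},\qquad k=1-\frac1r .$$
The function $\kappa$ increases from $\kappa(1)=1$ towards $4$. Gao proved sufficiency for $-\frac12\le s\le1$, and for certain further pairs, all with $-\sqrt5/2\le s<-\frac12$. He also explained why his method, which rests on the signs of two derivatives, fails for $s>1$ and for $s<-1$, $r>2$.

We shall prove that (2) is always sufficient. We shall also find the constants that replace those of (1) for the means occurring in thermodynamics. The applications to the IGG are collected in the last section.

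## II. Comparable means and the variance

Throughout, $r>s$ and $h=(r-s)/2$. The generator $f_j(t)=(t^j-1)/j$ increases with $j$ for every $t>0$. Put
$$d=f_r-f_s,\qquad\varphi(t)=\frac{d(t)}{(t-1)^2},\qquad\varphi(1)=h,$$
and, for $\gamma\ne0$,
$$\Delta_\gamma=\frac{\mathfrak M_r^\gamma-\mathfrak M_s^\gamma}{\gamma},\qquad\Phi_\gamma(x,u)=u^{\gamma-2}\varphi(x/u)>0 .$$
The bounds we seek are
$$\sigma^2\min\Phi_\gamma\le\Delta_\gamma\le\sigma^2\max\Phi_\gamma ,\tag{3}$$
where the extrema are taken over $x,u\in[z_c,z_h]$. Neither constant can be improved. Indeed, two cells at $x$ and $u$, with probabilities $\epsilon$ and $1-\epsilon$, give $\Delta_\gamma/\sigma^2\to\Phi_\gamma(x,u)$ as $\epsilon\to0$.

Liao and Berg [9] bound a Jensen gap by the extrema of a similar remainder quotient, taken about the arithmetic mean. Here we leave the reference point $u$ free. Let $e_j=f_j-f_\gamma$, which has the sign of $j-\gamma$. Since $\sum p_if_j(z_i/u)=f_j(\mathfrak M_j/u)$,
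$$\sum_ip_i\Phi_\gamma(z_i,u)(z_i-u)^2-\Delta_\gamma=u^\gamma\big\{e_r(\mathfrak M_r/u)-e_s(\mathfrak M_s/u)\big\}.\tag{4}$$

Take $u=\mathfrak M_1$. If $s\le\gamma\le r$, the right side of (4) is nonnegative, and the upper bound follows. The same is true if $\gamma=1$ and both orders lie on one side of $1$. In that case $e_s'(t)=t^{s-1}-1\ge0$ between the two arguments, so that
$$e_r(\mathfrak M_r/u)\ge e_s(\mathfrak M_r/u)\ge e_s(\mathfrak M_s/u).$$

Now take $u=\mathfrak M_r$ if $\gamma\le s$, or $u=\mathfrak M_s$ if $\gamma\ge r$. The right side of (4) is then nonpositive, while $\sum p_i(z_i-u)^2\ge\sigma^2$.

Hence, *the upper bound in (3) holds if $\gamma=1$ or $s\le\gamma\le r$, and the lower bound holds if $\gamma\le s$ or $\gamma\ge r$.* For the gap $\Delta_1$, only the lower bound with $s<1<r$ remains.

## III. Means on opposite sides of the arithmetic mean

Let $s<1<r$. Fix the $z_i$, and consider the polytope of distributions with a given arithmetic mean. On it $\mathfrak M_r$ is concave, $\mathfrak M_s$ is convex and $\sigma^2$ is affine. Thus $\mathfrak M_r-\mathfrak M_s-c\sigma^2$ is least at a vertex, where at most two probabilities are nonzero.

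It therefore suffices to treat two cells. After rescaling, we take their values to be $y<1$ and $1$, with probabilities $p$ and $q=1-p$ in $(0,1)$. Then $\sigma^2=pq(1-y)^2$.

On $(0,1)$ let $\ell_j=-f_j>0$ and
$$G(x)=\frac1{1-x}-\frac1{\ell_j(x)},\qquad G'(x)=\frac1{(1-x)^2}-\frac{x^{j-1}}{\ell_j(x)^2}.$$
Because $\sinh(j\xi)/j$ increases with $|j|$ for $\xi>0$,
$$\ell_j(x)\ge x^{(j-1)/2}(1-x)\qquad(|j|\ge1),\tag{5}$$
with the reverse inequality for $|j|\le1$. So $G$ is nondecreasing in the first case and nonincreasing in the second. (This is the familiar effect of the sign of the Schwarzian derivative of $x^j$.)

Let $t=p+qy$ be the arithmetic mean with the probabilities *interchanged*. From $\ell_j(\mathfrak M_j)=p\ell_j(y)$ and $1-t=q(1-y)$ we obtain the identity
$$pG(\mathfrak M_j)+qG(t)-G(y)=\frac p{1-\mathfrak M_j}-\frac q{\ell_j(t)} .$$
Both $\mathfrak M_j$ and $t$ exceed $y$. Consequently $1-\mathfrak M_j\le(p/q)\ell_j(t)$ for $|j|\ge1$, with the reverse inequality for $|j|\le1$. If $-1\le s<1<r$, subtraction gives
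$$\mathfrak M_r-\mathfrak M_s\ge\frac pq\,d(t)=\varphi(t)\,\sigma^2 .$$
When the hotter of the two cells is restored to its value $u$, the coefficient becomes $\Phi_1(tu,u)$. Both arguments lie in $[z_c,z_h]$.

Hence, *for $\gamma=1$ the lower bound in (3) holds whenever $s\ge-1$ or $r\le1$.*

## IV. Bounds in terms of the hottest cell

Let $K(r,s)$ be the largest constant for which
$$\mathfrak M_r-\mathfrak M_s\ge K\sigma^2/z_h$$
holds for all systems, whatever the value of $z_c$. The lower bound in (1) is the statement $K\ge h$.

The example following (3) gives
$$K\le\inf_{t>0}\,\max(1,t)\,\varphi(t)\le h,\tag{6}$$
and the first inequality is an equality for $s\ge-1$. For $r\ge1$, two cells with $y\to0$ also give
$$K\le\inf_q\frac{q^{1/r}}{q(1-q)}=\kappa(r).\tag{7}$$
These are Gao's examples [8], and they yield (2). For $t\varphi(t)\to0$ at infinity when $r<1$, while $\varphi(0)=(r-s)/(rs)$ when $s>0$, and near $t=1$
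$$\varphi(t)=h\big[1+\tfrac13(r+s-3)(t-1)+\cdots\big].$$

Suppose $s\le1\le r$ and $0\le r+s\le3$. The arithmetic-geometric mean inequality gives
$$d''(t)=(r-1)t^{r-2}+(1-s)t^{s-2}\ge2h\,t^{r+s-3}.$$
This is at least $2h$ for $t\le1$, and at least $2ht^{-3}$ for $t\ge1$. Integrating twice from $t=1$ shows that the infimum in (6) is $h$. Therefore
$$K=h\qquad(-1\le s\le1\le r,\quad0\le r+s\le3).\tag{8}$$

Suppose next that $s>1$. For $t\ge1$ we have $d'(t)\ge2h\ln t\ge h(1-t^{-2})$, so $t\varphi(t)\ge h$. For $t\le1$, take $0<c<(r-s)/\max(2,rs)$ and put $\chi=d-c(1-t)^2$. Then $\chi(0)>0$ and $\chi(1)=\chi'(1)=0$.

The function $\chi''$ is negative near $0$ and positive at $1$. As a combination of three powers, it has at most two positive zeros, counted with multiplicity. So $\chi$ is first concave and then convex on $[0,1]$, which forces $\chi\ge0$. Including $s=1$ by continuity, we obtain
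$$K=\frac{r-s}{\max(2,rs)}\qquad(r>s\ge1).\tag{9}$$

The restriction $s\ge-1$ in Section III is essential. For $s<-1$ and $r\to\infty$, $\varphi(t)$ increases on $(0,1)$ to
$$\frac{\ell_s(t)}{(1-t)^2}>\frac1{t(1-t)}\ge4 .$$
Also $\varphi(0+)=\infty$, and $t\varphi(t)\ge h\to\infty$ for $t\ge1$. By compactness, the infimum in (6) eventually exceeds $4>\kappa(r)\ge K$. A different argument is therefore needed, and the next two sections prove
$$K=\min\{h,\kappa(r)\}\qquad(s<-1,\quad0\le r+s\le3).\tag{10}$$

## V. Changes of the empirical temperature scale

Write $s=-\beta$ and $\delta=r-\beta$, so that $\beta>1$ and $0\le\delta\le3$. By (6) and (7), only the lower estimate in (10) needs proof, and two cells suffice.

Under the change of scale $y\mapsto y^\mu$, $\mu>0$, the means of orders $r/\mu$ and $s/\mu$ are $\mathfrak M_r^\mu$ and $\mathfrak M_s^\mu$. For these orders the lower bound in (1) reads
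$$N(\mu):=\frac{\int_{\mathfrak M_s}^{\mathfrak M_r}x^{\mu-1}dx}{\big(\int_y^1x^{\mu-1}dx\big)^2}\ge hpq,$$
whose right side is independent of $\mu$. The second derivative of $\ln\int_{x_1}^{x_2}x^{\mu-1}dx$ with respect to $\mu$ is
$$\frac1{\mu^2}-\frac{l^2}{4\sinh^2(\mu l/2)},\qquad l=\ln\frac{x_2}{x_1}.$$
This is positive and increases with $l$. Since $[\mathfrak M_s,\mathfrak M_r]\subset[y,1]$, the function $\ln N$ is concave. Hence, *if $K=h$ at two points of a ray from the origin, both with $s<0$ and $r\ge1$, then $K=h$ between them.*

This reduces (10) to two sets of parameters in the region $\beta>1$, $0\le\delta\le3$: the *line* $\delta=3$ and the *arc* $h=\kappa(r)$.

To locate the arc we use $\kappa(r)^r=(2r-1)^{2r-1}/[r^r(r-1)^{r-1}]$, which gives
$$\kappa(3)>3.07,\qquad\kappa(4)>3.3,\qquad\kappa(5)<3.45 .$$
The function $\ln[\kappa(r)/r]$ is concave in $k$ and vanishes at $k=0$, so $\kappa(r)>r$ for $1<r\le3$. For $r\ge3$ we have $\kappa'=\kappa r^{-2}\ln(1+1/k)<1$, so $\kappa(r)<r-\frac32$ for $r\ge5$. Since $r-\frac32\le h\le r$, the arc satisfies
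$$3<r<5,\qquad3.07<h<3.45 .\tag{11}$$

Assume (10) on the line and the arc, and take any other pair.

If $h\le\kappa(r)$, move outward along its ray until the line or the arc is first met. There $K=h$. Moving inward, the ray meets $(r/\beta,-1)$, where $K=h$ by (8), because $1\le r/\beta<4$. So $K=h$ at the given pair.

If $h>\kappa(r)$, then $r>3$. Decrease $\beta$ at fixed $r$, which can only decrease the gap. The line or the arc is met before $\beta=1$: for $r>4$ the line lies at $\beta=r-3>1$, and for $r\le4$ we have $(r+1)/2<\kappa(r)$. At the first meeting $K=\kappa(r)$, so $K\ge\kappa(r)$ at the given pair.

## VI. A monotone ratio on the line and the arc

Let $(r,\beta)$ lie on the line or the arc. Write $\kappa=\kappa(r)$, $c=\min(h,\kappa)$ and $[j]=(1-y^j)/(1-y)$. We show that, at fixed $p$, the ratio
$$\frac{\mathfrak M_r-c\,pq(1-y)^2}{\mathfrak M_{-\beta}}$$
is nonincreasing in $y$. It equals $1$ at $y=1$, so this proves (10).

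We have
$$\partial_y\mathfrak M_r=py^{r-1}(q+py^r)^{-k},\qquad\partial_y\ln\mathfrak M_{-\beta}=\frac p{y(p+qy^\beta)} .$$
The required sign of the derivative is therefore equivalent to
$$(q+py^r)^{-k}\ge qa+pb,\qquad a=\frac{2cy^{\beta+1}}{[2h]},\qquad b=\frac{c(1+y)}{[2h]}.\tag{12}$$
Put $y=e^{-\tau}$. There are three ranges to consider.

### Nearly uniform states: $r\le5.2$ and $h\tau\le\frac43$

It suffices to take $c=h$. Then (12) says that
$$D:=\ln\frac{[2h]}{2h}-k\ln(q+py^r)-\ln\Big(p\,\frac{1+y}2+qy^{\beta+1}\Big)\ge0 .$$
The last logarithm is convex in $\beta$. The function $g(r)=\ln(q+py^r)$ is convex with $g(0)=0$, so
$$(kg)''=kg''+2(rg'-g)/r^3\ge0 .$$
Thus $D$ is concave in $\delta$ at fixed $h$, $y$ and $p$. In view of (11), it is enough to treat $\delta=3$ with $2.5\le h\le3.7$, and $\delta=0$ with $3\le h\le3.45$.

Introduce
$$\Sigma(x)=\ln\frac{\sinh x}x,\quad\psi(x)=\ln(q+pe^x)-px,\quad\omega=\ln\cosh\frac\tau2,\quad v=(\beta+\tfrac12)\tau+\omega .$$
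Then, exactly,
$$D=\tfrac\tau2\big[(3-\delta)q+\delta p\big]+\Sigma(h\tau)-\Sigma(\tau/2)-p\omega-k\psi(-r\tau)-\psi(v).$$
The product formula for $\sinh$ gives $x^2/6-x^4/180\le\Sigma(x)\le x^2/6$. In the present range, therefore,
$$\Sigma(h\tau)\ge0.156h^2\tau^2,\quad\Sigma(\tau/2)\le\frac{\tau^2}{24},\quad\omega\le\frac{\tau^2}8,\quad v\le(\beta+0.57)\tau,\quad\frac3{2\tau}\ge\frac{9h}8 .$$
Also $\psi(0)=\psi'(0)=0$ and $\psi''=P(1-P)$, where $P=pe^x/(q+pe^x)$. This gives Hoeffding's bound $\psi(x)\le x^2/8$ [10].

For $x\le0$ we have $P\le p$, so $(P-0.32)^2\ge0$ gives $\psi''\le0.1024+0.36p$. For $x\ge0$ we have $1-P\le q$, so $(1-P-0.27)^2\ge0$ gives $\psi''\le0.0729+0.46q$.

When $\delta=3$, apply the first of these estimates to $\psi(-r\tau)$ and Hoeffding's to $\psi(v)$. With $A=(h+\frac32)(h+\frac12)/2$,
$$\frac D{\tau^2}\ge\Big\{0.156h^2-\frac1{24}-\frac{(h-0.93)^2}8-0.1024A\Big\}+p\Big\{\frac{9h-1}8-0.36A\Big\}.$$
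When $\delta=0$, apply Hoeffding's bound to $\psi(-r\tau)$ and the second estimate to $\psi(v)$. With $A'=(h+0.57)^2/2$,
$$\frac D{\tau^2}\ge\Big\{0.156h^2-\frac16-\frac{h(h-1)}8-0.0729A'\Big\}+q\Big\{\frac{9h}8-0.46A'\Big\}.$$
All four braces are concave quadratics in $h$. At the ends of their intervals they exceed the following values.

| $\delta$ | $h$ | first brace | second brace |
|---|---|---|---|
| 3 | 2.5 | 0.010 | 0.52 |
| 3 | 3.7 | 0.016 | 0.10 |
| 0 | 3 | 0.022 | 0.44 |
| 0 | 3.45 | 0.044 | 0.16 |

Hence $D\ge0$.

### A criterion for the other two ranges

With $w=p(1-y^r)$ and $\lambda=(b-a)/(1-y^r)$, inequality (12) becomes $(1-w)^k(a+\lambda w)\le1$. This holds if, for some $\theta>1+k$,
$$\lambda+\theta a\le\kappa,\qquad a\le\frac{\kappa(\theta-1-k)}{(\theta-1)(\theta-k)} .\tag{13}$$
To see this, increase $\lambda$ to $\kappa-\theta a$. The second condition then says that $ka\le(\theta-1-k)\lambda$, so $\lambda>0$. Maximizing over $w\le1$ and using Bernoulli's inequality,
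$$\kappa(1-w)^k(a+\lambda w)\le(\lambda+a)\Big(1+\frac a\lambda\Big)^k\le\lambda+(1+k)a+\frac{ka^2}\lambda\le\lambda+\theta a=\kappa .$$

To verify the first condition in (13), we use
$$\lambda+\theta a-c=\frac{a\,(B-Z)}{2(1-y^r)},\tag{14}$$
$$B=2(\theta-1)+y^{r-1}\big([r]-2\theta y\big),\qquad Z=y^{1-\beta}[r-2].$$
This follows on substituting $(1-y^r)[2h]=1+y+y^2[r-2]-y^{2h}[r]$. For the second condition, $\beta+1\ge h-\frac12$ gives
$$a\le\frac{2c\sinh(\tau/2)}{\sinh h\tau}\le\frac ch .\tag{15}$$

### Strongly nonuniform states: $r\le5.2$ and $h\tau\ge\frac43$

Here $r>3$ and $2.5\le h\le3.7$, so $y<0.7$. Take $\theta=2.2$. Since $2h\ge5$, (15) gives
$$a\le\frac{5\sinh(h\tau/5)}{\sinh h\tau}\le\frac{5\sinh(4/15)}{\sinh(4/3)}<0.77 .$$
The bound on $a$ in (13) exceeds $0.774$. For $r\le4$ this follows from $\kappa>3$ and $k\le\frac34$. For $r\ge4$ it follows from $\kappa>3.3$ and $k\le\frac{21}{26}$.

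Next, $B<2.42$. The convex function $[6]-4.4y$ dominates $[r]-4.4y$, and it is negative at $y=0.35$ and $y=0.7$, hence between them. For $y\le0.35$ we have $[r]\le1/(1-y)\le1+1.6y$, so that
$$B-2.4\le y^2(1-2.8y)<0.02 .$$

For $1\le j\le r-2$, (5) gives
$$Z\ge y^{1-\beta}[j]\ge j\,y^{(j+1)/2-\beta}.\tag{16}$$
In particular $Z\ge\min(r-2,2\beta-1)$. Whenever $Z\ge2.42$, (14) gives $\lambda+\theta a\le c\le\kappa$, as required.

On the line, this covers $\beta\ge1.71$. For $1<\beta<1.71$, use $Z\ge2\beta-1$, $c\le\beta+1.5$ and $1-y^r\ge1-e^{-4/3}>0.73$. Then (14) gives
$$\lambda+\theta a\le\beta+1.5+\tfrac{0.77}{0.73}(1.71-\beta)<3.3<\kappa .$$

On the arc, if $r\ge4.42$, then $\beta\ge r-3$ and $\beta=2\kappa-r>6.6-r$. So $\beta>1.8$ and $Z\ge2.42$. If $3<r<4.42$, then (11) and (16), with $j=r-2$, give
$$Z\ge(r-2)\exp\Big\{\frac43\Big(2-\frac{3r-1}{6.14}\Big)\Big\}.$$
The right side is log-concave in $r$. It exceeds $2.5$ at $r=3$ and $2.42$ at $r=4.42$, so again $Z\ge2.42$.

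### High orders: $r\ge5.2$

Only the line remains, and $\beta=r-3>2$. Take $\theta=\frac52$. We have
$$[r-2]=[3]+y^3[r-5],\qquad[r]=[5]+y^5[r-5],$$
$$[5]-5y=(1-y)(1-3y-2y^2-y^3)\le(1-y)^2 .$$
Since $yZ\ge[r-2]$,
$$y(Z-B)\ge(1-y)^2(1-y^r)+(y^3-y^{r+5})[r-5]\ge0,$$
which gives the first condition in (13). By (15), the second follows from
$$\frac2{2r-3}\le\frac{2(r+2)}{3(3r+2)} .$$
This is $r^2-4r-6\ge0$, which holds for $r\ge5.2$.

This completes the proof of (12), and with it (10). Combining (8), (9) and (10) with the necessity of (2), we reach the classification:

*For $r>s$, the inequality $\mathfrak M_r-\mathfrak M_s\ge(r-s)\sigma^2/(2z_h)$ holds for all numbers of cells, all probabilities and all values $0<z_i\le z_h$ if and only if conditions (2) are satisfied.*

## VII. Bounds on entropy production, mean temperatures and volumes

In the IGG [3], each cell has the adiabatic variable $z=TV^\nu$, where $\nu=1/(\alpha-1)$ and $\alpha>1$. In suitable units, $L=z^\alpha$ and $S=\alpha z^{\alpha-1}/(\alpha-1)$. Take $(r,s)=(\alpha,\alpha-1)$. An $L$-equilibration produces the entropy $\overline{\Delta S}=\alpha\Delta_{\alpha-1}$, and an $S$-equilibration releases $-\overline{\Delta L}=\alpha\Delta_\alpha$. The two final states differ by $\Delta_1$.

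By Sections II and III, all three quantities obey both sides of (3), with
$$\Phi_\gamma(x,u)=u^{\gamma-\alpha}\int_0^1\xi\,[(1-\xi)u+\xi x]^{\alpha-2}d\xi .$$
The second laws thus take the sharp form
$$\alpha\sigma^2\min\Phi_{\alpha-1}\le\overline{\Delta S}\le\alpha\sigma^2\max\Phi_{\alpha-1},$$
$$\alpha\sigma^2\min\Phi_\alpha\le-\overline{\Delta L}\le\alpha\sigma^2\max\Phi_\alpha .$$
These also quantify the two extremum principles of [3]. Applied to a nonuniform final state, they bound its entropy deficit, and its excess of $L$, above and below by its variance.

The extrema are $\frac12z_c^{\gamma-2}$ and $\frac12z_h^{\gamma-2}$ when $\gamma=\alpha$, and for all three values of $\gamma$ when $\alpha\le2$. Such bounds have the form studied in [7]. When $\alpha\ge2$ and $\gamma\le2$, $\varphi$ is nondecreasing, and the Carnot efficiency enters the best constants:
$$z_h^{\gamma-2}\,\varphi(1-\eta)\,\sigma^2\le\Delta_\gamma\le z_c^{\gamma-2}\,\varphi\Big(\frac1{1-\eta}\Big)\,\sigma^2 .$$
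This covers the gap for every $\alpha\ge2$, and the entropy for $2\le\alpha\le3$. For black-body radiation, $\alpha=4$ and $\Phi_3=(3x^2+2xu+u^2)/(12u)$. When $z_h\ge\sqrt3\,z_c$, the sharp bounds are
$$\tfrac23(1+\sqrt3)\,z_c\,\sigma^2\le\overline{\Delta S}\le\frac{3z_h^2+2z_hz_c+z_c^2}{3z_c}\,\sigma^2 .$$

The highest and lowest final empirical temperatures in [3] are means of positive order, so (3) gives both best constants for their difference. The two limiting mean volumes have orders $\alpha\nu=1+\nu$ and $-\nu$, whose sum is $1$. By (8) and (10),
$$\mathfrak M_{1+\nu}(V)-\mathfrak M_{-\nu}(V)\ge\min\big\{\nu+\tfrac12,\ \kappa(1+\nu)\big\}\,\frac{\sigma_V^2}{V_{\max}},$$
and the constant is the best possible for every $\nu>0$.

Two questions, both with $s<-1$ and $r>1$, are left open. One is the exact value of $K$ when $r+s\notin[0,3]$, where (6) shows that $K<h$. The other is the dependence of the best lower constant on $z_c$.
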